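\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\SG{{\mathfrak S}}
\def\Cyc{{\mathcal C}}
\def\HH{{\mathcal H}}
\def\Cl{{\rm Cl}}
\def\sgn{{\rm sgn}}
\def\inv{{\rm inv}}
\def\tr{{\rm tr}}
\def\<{\langle}
\def\>{\rangle}

\title[Signed shuffles and Kuzmin's bound]
{Signed shuffles and Kuzmin's bound for nil algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuzmin's conjecture asserts that in characteristic $0$, an algebra $A$
satisfying $x^n=0$ is nilpotent of index at most $n(n+1)/2$.
We prove it when the identity also holds in the tensor product of $A$ with the
Grassmann algebra, by means of the Sergeev algebra and of strict partitions.
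We show in fact that the best bound for this class lies between
$\lfloor (n+1)^2/4\rfloor$ and $2n(n+1)/5$ for $n\ge 2$.
The general case of the conjecture is not settled.
\end{abstract}

\maketitle

\section{Introduction}

An associative algebra $A$, without unit, over a field $\KK$ of characteristic
$0$, satisfies the identity $x^n=0$ iff it satisfies its linearization
\begin{equation}\label{eq:sym}
\sum_{\sigma\in\SG_n}x_{\sigma(1)}x_{\sigma(2)}\cdots x_{\sigma(n)}=0,
\end{equation}
whose left-hand side is the shuffle of the letters $x_1,\ldots,x_n$.
By the theorem of Dubnov--Ivanov and Nagata--Higman \cite{DI,Na,Hi}, there is a
smallest integer $d(n)$ such that $A^{d(n)}=0$ for all these algebras. This
number is also the degree needed to generate the invariants of arbitrarily many
$n\times n$ matrices (see \cite{DF}). The classical estimates
\begin{equation}
\frac{n(n+1)}2\le d(n)\le n^2
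\end{equation}
are due to Kuzmin \cite{Ku} and Razmyslov \cite{Ra}, and Goel \cite{Go} has
recently lowered the second one to $n^2-2$ for $n\ge3$. Kuzmin conjectured that
the first one is an equality. This is known for $n\le 4$ \cite{VL}, and for
$n=5$ in the case of two generators \cite{SZ}.

The shuffle has a signed version, in which some letters are declared odd.
For $\epsilon\in\{0,1\}^n$, let $\sgn_\epsilon(\sigma)=(-1)^k$, where $k$ is
the number of inversions of the word $\sigma(1)\cdots\sigma(n)$ among the
letters $i$ such that $\epsilon_i=1$, and set
\begin{equation}
S_\epsilon(x_1,\ldots,x_n)=\sum_{\sigma\in\SG_n}\sgn_\epsilon(\sigma)\,
x_{\sigma(1)}x_{\sigma(2)}\cdots x_{\sigma(n)}.
\end{equation}
For example,
\begin{equation}
S_{011}(x,y,z)=xyz+yxz+yzx-xzy-zxy-zyx.
\end{equation}
Let $G$ be the unital Grassmann algebra on infinitely many generators. We shall
say that $A$ is \emph{Grassmann-nil of index $n$} if $A\otimes G$ satisfies
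$x^n=0$. This amounts to the vanishing of all the $S_\epsilon$ on $A$, and
\eqref{eq:sym} is the case $\epsilon=0$. Let $e(n)$ be the smallest integer such
that $A^{e(n)}=0$ for all these algebras, so that $e(n)\le d(n)$.

In Razmyslov's argument, $n^2$ occurs as the largest size of a partition with at
most $n$ rows and $n$ columns. Kuzmin's number is the largest size of a
\emph{strict} partition with at most $n$ columns, and one may ask whether it
can be explained by projective representations of the symmetric group.

We shall see that this is the case for Grassmann-nil algebras. We first run
Razmyslov's argument in the Sergeev algebra, and obtain Kuzmin's bound for this
class. Next, the computation of a central element gives a smaller constant.
Finally, we build examples from the square of the Vandermonde determinant.
The result is that for $n\ge2$,
\begin{equation}\label{eq:main}
\left\lfloor\frac{(n+1)^2}{4}\right\rfloor\le e(n)\le
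\left\lfloor\frac{2n(n+1)}{5}\right\rfloor .
\end{equation}

This falls short of Kuzmin's conjecture, and gives no new bound for $d(n)$.
Indeed, as shown in the last section, the identity $x^n=0$ only forces $A$ to be
Grassmann-nil of index $2n-1$.

The idea of encoding words by long cycles and consequences of \eqref{eq:sym} by
a two-sided ideal is Razmyslov's \cite{Ra}. The Sergeev algebra \cite{Se} has
been used by Berele \cite{Be} to describe trace identities of matrices over $G$,
and the linear forms of Section~\ref{sec:sergeev} are formal analogs of the odd
traces of that theory.

\section{Signed shuffles and circular words}

\begin{proposition}\label{prop:signed}
An algebra is Grassmann-nil of index $n$ iff it satisfies $S_\epsilon=0$ for all
$\epsilon\in\{0,1\}^n$.
\end{proposition}

\begin{proof}
It suffices to test \eqref{eq:sym} on elements $a_i\otimes g_i$, where $g_i$ is
homogeneous of parity $\epsilon_i$. The result is
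$S_\epsilon(a_1,\ldots,a_n)\otimes g_1\cdots g_n$, and for each $\epsilon$, the
$g_i$ can be chosen with a nonzero product.
\end{proof}

Let $N\ge2$, let $\SG_N$ act on the alphabet $\{0,1,\ldots,N-1\}$, and let
$\Cyc_N$ be the set of $N$-cycles. We identify $\pi\in\Cyc_N$ with the circular
word in which each letter $a$ is immediately \emph{preceded} by $\pi(a)$.
Reading it from $0$, we get a word
\begin{equation}
w(\pi)=a_0a_1\cdots a_{N-1},\qquad a_0=0,\quad \pi(a_j)=a_{j-1}
\quad(j\bmod N).
\end{equation}
A function $f:\Cyc_N\to\QQ$ will be regarded as a linear form on the span of
these words, and extended by zero to $\SG_N$. We say that $f$ is
\emph{$n$-admissible} if
\begin{equation}\label{eq:adm}
f\bigl(0\,u\,S_\epsilon(w_1,\ldots,w_n)\,v\bigr)=0
\end{equation}
for all $\epsilon$, and all words $u,v$ and nonempty words $w_i$ such that
$0uw_1\cdots w_nv$ contains each letter exactly once.

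If the only $n$-admissible function on $\Cyc_N$ is zero, then by linear duality,
the word $12\cdots(N-1)$ is a rational combination of the
$uS_\epsilon(w_1,\ldots,w_n)v$. We have therefore

\begin{proposition}\label{prop:dual}
If $A$ is Grassmann-nil of index $n$ and $A^{N-1}\not=0$, there is a nonzero
$n$-admissible function on $\Cyc_N$.
\end{proposition}

The words occurring in \eqref{eq:adm} can be described by cosets.

\begin{lemma}\label{lem:coset}
Let $J$ be a set of $n+1$ letters and $\rho\in\SG_N$. If $\rho\SG_J$ meets
$\Cyc_N$, there are words $u,v$ and nonempty words $w_1,\ldots,w_n$ such that
the $w(\pi)$, for $\pi\in\rho\SG_J\cap\Cyc_N$, are exactly the
\begin{equation}
0\,u\,w_{\sigma(1)}\cdots w_{\sigma(n)}\,v,\qquad \sigma\in\SG_n.
\end{equation}
\end{lemma}

\begin{proof}
We can assume that $\rho\in\Cyc_N$. Cut its circular word just before each letter
of $J$, which yields $n+1$ blocks. An $N$-cycle $\pi$ is in $\rho\SG_J$ iff each
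letter outside $J$ has the same predecessor in $\pi$ and in $\rho$, that is, iff
$\pi$ is a circular arrangement of the same blocks. It remains to write the block
containing $0$ as $v0u$.
\end{proof}

\section{The Sergeev algebra}\label{sec:sergeev}

\subsection{Strict partitions}

Let $\Cl_N$ be the complex Clifford algebra generated by $c_0,\ldots,c_{N-1}$,
with $c_i^2=1$ and $c_ic_j=-c_jc_i$ for $i\not=j$. It has a basis of monomials
$c_B$ indexed by the subsets of the alphabet. The symmetric group acts on it by
the automorphisms $\pi(c_i)=c_{\pi(i)}$, and the Sergeev algebra is
\begin{equation}
\HH_N=\Cl_N\rtimes\SG_N,\qquad \pi\, x=\pi(x)\,\pi\quad (x\in\Cl_N).
\end{equation}
It is a superalgebra, in which the $c_i$ are odd and the permutations even.
We shall need the following standard facts \cite{Se,Naz} (see \cite{WW} for an
exposition with these conventions).

\begin{itemize}
\item[(S1)] $\HH_N$ is a semisimple superalgebra. Its simple supermodules $D^\nu$
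are indexed by the partitions $\nu$ of $N$ into distinct parts, and $D^{(N)}$ is
$\Cl_N$, on which $\Cl_N$ acts by left multiplication and $\SG_N$ by
automorphisms.
\item[(S2)] The restriction of $D^\nu$ to $\HH_{N-1}$ contains $D^\mu$ for every
strict partition $\mu$ obtained from $\nu$ by removing one box.
\item[(S3)] Let $t_{ik}=(1+c_ic_k)(i\,k)$, and let $L_k=\sum_{i<k}t_{ik}$ be the
Jucys--Murphy elements. Then $Z=\sum_kL_k^2$ is central, and acts on $D^\nu$ by
the scalar
\begin{equation}
z_\nu=\sum_j\sum_{i=0}^{\nu_j-1}i(i+1)=\frac13\sum_j(\nu_j^3-\nu_j).
\end{equation}
\end{itemize}

For $N>n$, let $I_n$ be the two-sided ideal of $\HH_N$ generated by the mutually
conjugate elements
\begin{equation}
s_J=\sum_{\sigma\in\SG_J}\sigma,\qquad |J|=n+1.
\end{equation}

\begin{lemma}\label{lem:blocks}
The quotient $\HH_N/I_n$ is a product of simple blocks indexed by strict
partitions $\nu$ of $N$ such that $\nu_1\le n$.
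\end{lemma}

\begin{proof}
Being a graded ideal, $I_n$ is the sum of the blocks of those $D^\nu$ which it
does not annihilate. If $\nu_1\ge n+1$, then by (S2), the restriction of $D^\nu$
to $\HH_{n+1}$ contains $D^{(n+1)}=\Cl_{n+1}$. The vector $1$ of this module is
fixed by $\SG_{n+1}$, hence is not killed by $s_{\{0,\ldots,n\}}$.
\end{proof}

\subsection{Twisted traces}

For $\pi\in\Cyc_N$ and a sequence of letters $b=(b_1,\ldots,b_k)$, not
necessarily distinct, let $\inv_\pi(b)$ be the number of pairs $i<j$ such that
$b_i$ is strictly to the right of $b_j$ in $w(\pi)$.

\begin{lemma}\label{lem:trace}
Let $\pi\in\Cyc_N$. The linear forms $\chi$ on $\Cl_N$ which vanish on the even
part and satisfy
\begin{equation}\label{eq:tw}
\chi(xy)=\chi(y\,\pi(x))\qquad (x,y\in\Cl_N)
\end{equation}
are the multiples of the form $\chi_\pi$ given by
\begin{equation}\label{eq:chi}
\chi_\pi(c_{b_1}\cdots c_{b_k})=(-1)^{\inv_\pi(b)}\qquad(k\text{ odd}).
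\end{equation}
\end{lemma}

\begin{proof}
The products of distinct generators written in the order of $w(\pi)$ form a basis
of $\Cl_N$. Let $\chi_\pi$ be $1$ on the odd ones and $0$ on the even ones.
Sorting the factors and using $c_i^2=1$, we obtain \eqref{eq:chi}.

Suppose that the first letter of the reference word is moved to its end. If this
letter occurs $r$ times in $b$, the number of inversions changes by $r(k-r)$
modulo $2$, and this is even since $k$ is odd. Thus \eqref{eq:chi} can be computed
from any rotation of $w(\pi)$. Given a letter $a$, choose the rotation beginning
with $a$. It ends with $\pi(a)$, so that no inversion is created by putting $a$
at the beginning of a sequence, or $\pi(a)$ at its end. This proves \eqref{eq:tw}
for $x=c_a$, and the general case follows by iteration.

Conversely, \eqref{eq:tw} allows us to replace, up to a sign, any factor $c_a$ of
a monomial by $c_{\pi(a)}$. By such steps, all factors can be turned into $c_0$,
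so that $\chi$ is determined by $\chi(c_0)$.
\end{proof}

With a function $f$ on $\Cyc_N$, we associate the linear form $\Phi_f$ on $\HH_N$
defined by
\begin{equation}
\Phi_f(x\pi)=f(\pi)\chi_\pi(x)\qquad(x\in\Cl_N,\ \pi\in\Cyc_N),
\end{equation}
and by $\Phi_f(x\pi)=0$ if $\pi$ is not an $N$-cycle. By \eqref{eq:tw},
\begin{equation}\label{eq:cyc}
\Phi_f(hx)=\Phi_f(xh)\qquad(h\in\HH_N,\ x\in\Cl_N).
\end{equation}

\begin{proposition}\label{prop:kill}
If $N>n$ and $f$ is $n$-admissible, then $\Phi_f$ vanishes on $I_n$.
\end{proposition}

\begin{proof}
The ideal is spanned by the elements $x\rho s_Jy$, with $x,y\in\Cl_N$,
$\rho\in\SG_N$ and $|J|=n+1$. By \eqref{eq:cyc} and linearity, we can assume that
$y=1$ and $x=c_B$, with $|B|$ odd. Then,
\begin{equation}\label{eq:sumcoset}
\Phi_f(c_B\,\rho\, s_J)=\sum_{\pi\in\rho\SG_J\cap\Cyc_N}f(\pi)\chi_\pi(c_B).
\end{equation}
If this sum is not empty, let $u,v,w_i$ be as in Lemma~\ref{lem:coset}, and let
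$\epsilon_i$ be the parity of the number of letters of $B$ in $w_i$. By
\eqref{eq:chi}, exchanging two adjacent blocks $w_i$ and $w_j$ multiplies
$\chi_\pi(c_B)$ by $(-1)^{\epsilon_i\epsilon_j}$. Hence \eqref{eq:sumcoset} is
equal to $\pm f(0uS_\epsilon(w_1,\ldots,w_n)v)=0$.
\end{proof}

\subsection{Kuzmin's bound}

From now on, we write $Q=n(n+1)/2$. A strict partition with $\nu_1\le n$ has size
at most $Q$. For $N=Q+1$, Lemma~\ref{lem:blocks} shows therefore that
$I_n=\HH_N$. Since $f(\pi)=\Phi_f(c_0\pi)$, Propositions~\ref{prop:kill}
and~\ref{prop:dual} yield

\begin{theorem}\label{th:kuzmin}
If $A$ is Grassmann-nil of index $n$, then $A^{n(n+1)/2}=0$.
\end{theorem}

\section{A sharper bound}

So far, we have only used the fact that $\Phi_f$ is not zero. Its support consists
of long cycles, and this forces the mean value of $Z$ on it to be large.

\subsection{Exchanges of blocks}

Three of the $N$ gaps of a circular word $\pi$ cut it into nonempty blocks,
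$\pi=UVW$. These have exactly one other circular arrangement, $UWV$. Define an
operator $T$ on functions on $\Cyc_N$ by
\begin{equation}
(Tf)(\pi)=\sum f(UWV),
\end{equation}
the sum being over the $\binom N3$ sets of three gaps. For real functions, we set
$\<f,g\>=\sum_\pi f(\pi)g(\pi)$.

\begin{lemma}\label{lem:pos}
For any real function $f$ on $\Cyc_N$,
\begin{equation}
\binom N2\<f,f\>+2\<f,Tf\>\ge\<f,f\>.
\end{equation}
\end{lemma}

\begin{proof}
Consider the pairs $(V,Y)$ of nonempty words such that $VY$ contains each letter
exactly once, and $0$ is in $Y$. Each circular word $\pi$ is equal to $VY$ for
$\binom N2$ such pairs, since $V$ can be any nonempty factor of
$a_1\cdots a_{N-1}$. Say that $(V,Y)\sim(V,Y')$ if $Y'$ is a rotation of $Y$.
Summing over the equivalence classes $E$, we have
\begin{equation}\label{eq:sos}
\sum_E\Bigl(\sum_{(V,Y)\in E}f(VY)\Bigr)^2
=\sum_{(V,Y)}f(VY)\sum_{(V,Y')\sim(V,Y)}f(VY').
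\end{equation}
On the right, the terms $Y'=Y$ add up to $\binom N2\<f,f\>$. In the other ones,
$Y=WU$ and $Y'=UW$ with $U,W$ nonempty. Such a term is specified by a circular
word, a set of three gaps, and the choice of $V$ among the two blocks not
containing $0$. These terms thus add up to $2\<f,Tf\>$. On the left, the classes
for which $Y$ is the single letter $0$ already contribute $\<f,f\>$.
\end{proof}

\subsection{Action of the central element}

For a $3$-cycle $\gamma$, set
\begin{equation}
u_\gamma=1+\sum_{a:\,\gamma(a)\not=a}c_ac_{\gamma(a)}.
\end{equation}
We have $t_{ik}^2=(1+c_ic_k)(1+c_kc_i)=2$. For distinct $i,j,k$, the product
$\gamma=(i\,k)(j\,k)$ is the cycle $i\mapsto k\mapsto j\mapsto i$, and
\begin{equation}
t_{ik}t_{jk}=(1+c_ic_k)(1+c_jc_i)\,\gamma
=(1+c_ic_k+c_kc_j+c_jc_i)\,\gamma=u_\gamma\gamma.
\end{equation}
Each $3$-cycle is obtained exactly once with $i,j<k$, so that
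\begin{equation}\label{eq:Z}
Z=N(N-1)+\sum_\gamma u_\gamma\gamma.
\end{equation}

\begin{proposition}\label{prop:Z}
For $\pi\in\Cyc_N$ and $x\in\Cl_N$,
\begin{equation}
\Phi_f(Zx\pi)=g(\pi)\chi_\pi(x),\qquad\text{where}\quad g=N(N-1)f+2Tf.
\end{equation}
\end{proposition}

\begin{proof}
Since $Z$ is even and central, \eqref{eq:cyc} shows that the form
$x\mapsto\Phi_f(Zx\pi)$ satisfies the hypotheses of Lemma~\ref{lem:trace}. It is
thus enough to take $x=c_0$. By \eqref{eq:Z},
\begin{equation}
\Phi_f(c_0Z\pi)=N(N-1)f(\pi)
+\sum_{\gamma:\ \gamma\pi\in\Cyc_N}f(\gamma\pi)\,\chi_{\gamma\pi}(c_0u_\gamma).
\end{equation}
Fix the support $\{i,j,k\}$ of $\gamma$, and cut $\pi$ after these letters, so that
$\pi=UVW$ with $U,V,W$ ending respectively with $i,j,k$. If $\gamma$ is
$i\mapsto j\mapsto k\mapsto i$, then $\gamma\pi$ has the three cycles $U$, $V$, $W$.
If $\gamma$ is $i\mapsto k\mapsto j\mapsto i$, then $\gamma\pi=UWV$.

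In the second case, $\gamma$ runs through its support in the circular order of the
word $UWV$. Hence $a$ is to the left of $\gamma(a)$ in $w(\gamma\pi)$ for exactly
two of the three letters $a$. By \eqref{eq:chi},
$\chi_{\gamma\pi}(c_0u_\gamma)=1+1+1-1=2$.
\end{proof}

\begin{theorem}\label{th:main}
If $A$ is Grassmann-nil of index $n\ge2$, then $A^{\lfloor 2n(n+1)/5\rfloor}=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dual}, we have to show that $5N\le4Q$ whenever there is a
nonzero $n$-admissible function $f$ on $\Cyc_N$. This is clear if $N\le n$, so we
assume that $N>n$.

Give $\HH_N$ the Hermitian product for which the $c_B\pi$ are orthonormal, and its
dual the corresponding product. Left multiplications by the $c_i$ and by
transpositions are unitary involutions. The adjoint of $t_{ik}$ is then
$(i\,k)(1+c_kc_i)=t_{ik}$, so that the operator $Z^\vee:\Phi\mapsto\Phi(Z\,\cdot)$
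is self-adjoint. It preserves the space of forms vanishing on $I_n$, and by
Lemma~\ref{lem:blocks} and (S3), its eigenvalues on this space are among the $z_\nu$
with $\nu_1\le n$. This space contains $\Phi_f$ by Proposition~\ref{prop:kill}.

Each $\chi_\pi$ takes the values $\pm1$ on the $2^{N-1}$ odd monomials. By
Proposition~\ref{prop:Z} and Lemma~\ref{lem:pos}, there is therefore a strict
partition $\nu$ of $N$ such that $\nu_1\le n$ and
\begin{equation}\label{eq:low}
z_\nu\ge\frac{\<\Phi_f,Z^\vee\Phi_f\>}{\<\Phi_f,\Phi_f\>}
=N(N-1)+2\,\frac{\<f,Tf\>}{\<f,f\>}\ge\binom N2+1.
\end{equation}

On the other hand, any set of positive integers satisfies $\sum k^3\ge(\sum k)^2$.
Indeed, if $k$ is its largest element and $s\le k(k-1)/2$ the sum of the others,
then $(s+k)^2-s^2\le k^3$, and we conclude by induction. Applying this to the
integers of $[1,n]$ which are not parts of $\nu$, and using $1^3+\cdots+n^3=Q^2$,
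we get
\begin{equation}\label{eq:up}
3z_\nu\le Q^2-(Q-N)^2-N=N(2Q-N-1).
\end{equation}
From \eqref{eq:low} and \eqref{eq:up}, $3(N-1)<2(2Q-N-1)$, that is, $5N\le4Q$.
\end{proof}

\begin{example}{\rm
For $N=4$, an exchange of blocks sends a circular word to any other one except its
mirror image. Thus $T$ is the adjacency operator of an octahedron, and its
eigenvalues are $4,0,-2$. The $3$-admissible functions are those of sum zero which
are invariant under mirror image, that is, the eigenvectors for $-2$. For these,
Proposition~\ref{prop:Z} gives $g=8f$. The only strict partition of $4$ with
$\nu_1\le3$ is $(3,1)$, and indeed $z_{(3,1)}=8$.
}
\end{example}

\section{Triangular matrices}

Kuzmin's lower bound \cite{Ku,DF} comes from words $a^{k_1}ba^{k_2}\cdots ba^{k_r}$
on two letters, the exponents being encoded by commuting variables. We shall use
words of the same shape. Let $n\ge2$ and $1\le r\le n$, and set
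\begin{equation}
\Lambda=\KK[z_1,\ldots,z_r]/(z_1^n,\ldots,z_r^n),\qquad
\Delta=\prod_{i<j}(z_i-z_j),\qquad R=\Lambda/{\rm Ann}(\Delta^2).
\end{equation}
Let $A_{n,r}$ be the algebra of upper triangular $r\times r$ matrices over $R$ whose
diagonal is of the form $(p(z_1),\ldots,p(z_r))$, with $p\in z\KK[z]$. It contains
\begin{equation}
a={\rm diag}(z_1,\ldots,z_r)\quad\text{and}\quad b=E_{12}+E_{23}+\cdots+E_{r-1,r}.
\end{equation}

For a set of indices $J$ and variables $y_i$, we write $y^J=\prod_{i\in J}y_i$ and
$\partial_J=\prod_{i\in J}\partial/\partial y_i$. We denote by $\Delta_J(y)$ the
Vandermonde product of the $y_i$ for $i\in J$, and by $h_k(y_J)$ their complete
symmetric functions.

\begin{lemma}\label{lem:div}
Let $J\subseteq I$, with $1\le|I|=t\le n$. The polynomial
\begin{equation}
y^J\,\Delta_J(y)\,\Delta_I(y)^2\ \partial_J\,h_{n-t+1}(y_I)
\end{equation}
is in the ideal generated by the $y_i^n$, $i\in I$.
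\end{lemma}

\begin{proof}
Apply $\partial_J$ to the $i$th term of Lagrange's formula
\begin{equation}
h_{n-t+1}(y_I)=\sum_{i\in I}\frac{y_i^n}{\prod_{j\in I,\,j\not=i}(y_i-y_j)}.
\end{equation}
We obtain a combination of fractions whose numerator is $y_i^n$, or possibly
$y_i^{n-1}$ if $i\in J$. In their denominators, the exponent of $y_i-y_j$ is at most
$3$ if both $i$ and $j$ are in $J$, and at most $2$ otherwise. After multiplication
by $y^J\Delta_J\Delta_I^2$, each of them is a polynomial multiple of $y_i^n$.
\end{proof}

\begin{theorem}\label{th:lower}
The algebra $A_{n,r}$ is Grassmann-nil of index $n$, and contains a nonzero product
of $r(n+1-r)-1$ factors.
\end{theorem}

\begin{proof}
An element of $A_{n,r}\otimes G$ lifts to an upper triangular matrix $X$ over
$\Lambda\otimes G$, with diagonal entries $p(z_i)$ for some $p\in zG[z]$. We have to
show that $\Delta^2X^n=0$. Write $p=p_0+p_1$ according to the parity of the
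coefficients, and set $y_i=p_0(z_i)$ and $\eta_i=p_1(z_i)$. The $y_i$ are central
and satisfy $y_i^n=0$, and the $\eta_i$ are odd.

Since $\Delta^2(X+\lambda a)^n$ is a polynomial in $\lambda\in\KK$, we can assume
that the coefficient of $z$ in $p_0$ is invertible. Then $y_i$ and $y_i-y_j$ are
respectively equal to $z_i$ and $z_i-z_j$, up to central invertible factors.

An entry of $X^n$ is a sum, over sets $I=\{i_1<\cdots<i_t\}$, of expressions
\begin{equation}
\sum_{k_1+\cdots+k_t=n-t+1}
p(z_{i_1})^{k_1}X_{i_1i_2}\,p(z_{i_2})^{k_2}\cdots X_{i_{t-1}i_t}\,p(z_{i_t})^{k_t}.
\end{equation}
Split the off-diagonal entries into even and odd parts, and move them to the right.
This only changes the signs of some $\eta_i$, independently of the exponents. We are
left with right multiples of the elements
\begin{equation}\label{eq:H}
\sum_{k_1+\cdots+k_t=n-t+1}\ \prod_{s=1}^t(y_{i_s}\pm\eta_{i_s})^{k_s}
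=\sum_{J\subseteq I}\pm\,\eta^J\,(\partial_Jh_{n-t+1})(y_I),
\end{equation}
where $\eta^J$ is the ordered product of the $\eta_i$ for $i\in J$. As a polynomial
in the $z_i$, $i\in J$, with coefficients in $G$, this product is alternating and
divisible by each variable. It is thus a multiple of $z^J\Delta_J(z)$, hence of
$y^J\Delta_J(y)$. Similarly, $\Delta^2$ is a multiple of $\Delta_I(y)^2$. By
Lemma~\ref{lem:div}, $\Delta^2$ annihilates \eqref{eq:H}, which proves the first
assertion.

Finally, the $(1,r)$ entry of $(a^{n-r}b)^{r-1}a^{n-r}$ is $(z_1\cdots z_r)^{n-r}$.
Expanding both factors of $\Delta^2$ as determinants, we find that its coefficient on
$(z_1\cdots z_r)^{r-1}$ is $\pm r!$. Hence $(z_1\cdots z_r)^{n-r}\Delta^2$ contains
the monomial $(z_1\cdots z_r)^{n-1}$, and is not zero in $\Lambda$.
\end{proof}

Taking $r=\lfloor(n+1)/2\rfloor$ completes the proof of \eqref{eq:main}. Here are
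the first values of the two bounds, together with Kuzmin's number.
\begin{equation}
\begin{array}{c|ccccccc}
n & 2&3&4&5&6&7&8\\ \hline
\lfloor (n+1)^2/4\rfloor & 2&4&6&9&12&16&20\\
\lfloor 2n(n+1)/5\rfloor & 2&4&8&12&16&22&28\\
n(n+1)/2 & 3&6&10&15&21&28&36
\end{array}
\end{equation}
In particular, $e(2)=2$, $e(3)=4$, and $e(n)<d(n)$ for all $n\ge2$. We do not know
whether the lower bound is exact for $n\ge4$.

\section{Relations with ordinary nil algebras}

The twisted traces also allow us to compare our hypothesis with that of Kuzmin's
conjecture.

\begin{proposition}
If $A$ satisfies $x^m=0$, then it is Grassmann-nil of index $2m-1$.
\end{proposition}

\begin{proof}
Let $N=2m$, and let $f$ satisfy \eqref{eq:adm} with $n=m$ and $\epsilon=0$. By linear
duality and Proposition~\ref{prop:signed}, it suffices to show that
$f(0\,S_\epsilon(1,\ldots,N-1))=0$ for all $\epsilon\in\{0,1\}^{N-1}$. Let $x$ be the
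increasing product of the $c_i$ such that $\epsilon_i=1$, preceded by $c_0$ if their
number is even. By \eqref{eq:chi}, this value is
\begin{equation}\label{eq:val}
\sum_{\pi\in\Cyc_N}f(\pi)\chi_\pi(x).
\end{equation}

We argue first as in \cite{Ra}. By Lemma~\ref{lem:coset}, $f$ vanishes on the
two-sided ideal of the group algebra of $\SG_N$ generated by the symmetrizer of $m+1$
letters. All $N$-cycles having the same sign, the same holds for the antisymmetrizer.
Hence $f$ vanishes on the minimal ideal of any partition having more than $m$ rows or
more than $m$ columns, in particular of any hook of size $2m$.

For $\pi\in\SG_N$, let $\tau_\pi(x)$ be the trace of the operator
$y\mapsto x\,\pi(y)\,c_0$ on $\Cl_N$. As a representation of $\SG_N$, $\Cl_N$ is the
exterior algebra of the permutation representation, hence a sum of hooks. The element
$\sum_\pi\tau_\pi(x)\pi$ lies therefore in the sum of the minimal ideals of hooks, so
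that $\sum_\pi f(\pi)\tau_\pi(x)=0$.

Now let $\pi\in\Cyc_N$. The form $\tau_\pi$ vanishes on the even part of $\Cl_N$, and
satisfies \eqref{eq:tw} by cyclicity of the trace. Only the monomials $1$ and
$c_0\cdots c_{N-1}$ contribute to $\tau_\pi(c_0)$, which is equal to
$1+\sgn(\pi)(-1)^{N-1}=2$. By Lemma~\ref{lem:trace}, $\tau_\pi=2\chi_\pi$, and
\eqref{eq:val} is zero.
\end{proof}

For $m\ge2$, the index $2m-1$ cannot be lowered. Otherwise, the standard polynomial of
degree $2m-2$ would be a consequence of $x^m=0$. By the Cayley--Hamilton theorem, the
trace of the standard polynomial of degree $2m-1$ on $m\times m$ matrices would then be
a polynomial in traces of shorter words, whereas it is one of the free generators of the
exterior algebra of alternating invariants \cite{Ko}.

\end{document}
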